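# The sharp stability constant for protected Delaunay triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boissonnat, Dyer and Ghosh proved that the Delaunay triangulation of a $\delta$-generic $\varepsilon$-sample in $\mathbb R^m$ is stable, away from the boundary, under perturbations of size $(\delta/\varepsilon)^3\,\delta/(84m)$. Under the same hypotheses we prove stability under perturbations of size $\delta/(2m)$, of either the points or the metric. The constant $1/(2m)$ is best possible in every dimension $m\ge2$. We also show that thickness is bounded below linearly in $\delta/\varepsilon$, with no separation assumption, and that $\delta/\varepsilon\le 4/m$ for every protected sample of $\mathbb R^m$.

## 1. Previous results

A Delaunay $m$-simplex is *$\delta$-protected* in the sense of [BDG] if every other sample point is at distance more than $\delta$ from its circumsphere. Its *thickness* is its smallest altitude divided by $m\Delta$, where $\Delta$ is its diameter. We write $\varepsilon$ for the sampling radius and $\nu=\delta/\varepsilon$. In [BDG] it is assumed that $\nu\le1$.

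The main results of [BDG] concern a finite set $P$ and perturbations of size $\rho$. The *star* of a set of vertices consists of the simplices meeting that set, together with their faces.

* **Generic samples** (Corollary 4.18). Let $P$ be an $\varepsilon$-sample, and let $P_J\subset P$ consist of *deep interior* points, meaning points at distance at least $4\varepsilon$ from $\partial\operatorname{conv}P$. Suppose $P$ is *$\delta$-generic for $P_J$*: all $m$-simplices in $\operatorname{star}(\operatorname{star}(P_J))$ are $\delta$-protected. Then $\operatorname{star}(P_J)$ survives metric perturbations with $\rho\le\nu^3\delta/(84m)$. For point perturbations the bound is twice as large.

* **Secure stars** (Theorems 4.14 and 4.17). Suppose the $m$-simplices at an interior point are $\delta$-protected, with thickness at least $\Upsilon$, circumradius less than $\varepsilon$, and edge lengths at least $\mu\varepsilon$. Then the star of that point survives point perturbations with $\rho\le\Upsilon\mu\delta/18$ and metric perturbations with $\rho\le\Upsilon\mu\delta/36$.

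* **Thickness** (Theorem 3.14). In the first setting, the simplices of $\operatorname{star}(P_J)$ have thickness at least $\sqrt3\,\nu^2/(4m)$.

For $\mu\varepsilon$-separated samples, [BDG15] gives thickness at least $\nu(\mu+\nu)/(8m)$. This yields a stability radius of order $\mu\nu(\mu+\nu)\delta/m$. A quadratic thickness bound appears in [BCY, Lemma 5.27] and is used in [WW].

Related stability statements appear in [BRW] and [AL], again through bounds on simplex heights. The exact tolerance of a given planar point set is computed in [AHR]. I know of no better general bounds in terms of protection than those above.

Finally, [BDG] asks how large $\nu$ can be as a function of $m$. The lattice $A_m^*$ attains
$$\nu=\sqrt{1+\frac{24}{m^2+2m}}-1\sim \frac{12}{m^2}$$
(see [CKW, CG]). Choudhary, Kachanovich and Wintraecken [CKW] conjecture that the order $m^{-2}$ is optimal.

## 2. New results

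### Definitions

Throughout, $m\ge2$. The set $P\subset\mathbb R^m$ of *sites* is either finite and affinely spanning, or locally finite with $\operatorname{dist}(\cdot,P)$ bounded. For $q\in P$ define the *gap* and the Voronoi cell by
$$g_q(y)=|y-q|-\operatorname{dist}(y,P),\qquad V_q=\{y:g_q(y)=0\}.$$
The Delaunay complex $\operatorname{Del}(P)$ is the nerve of these cells. We identify simplices with their vertex sets. Two sites are *neighbours* if they form a Delaunay edge.

For $\delta>0$, call a site $a$ **$\delta$-protected** if $V_a$ is bounded and, at each vertex of $V_a$, exactly $m+1$ sites have gap $0$ while all others have gap at least $\delta$. These $m+1$ sites are affinely independent. They form a Delaunay $m$-simplex $\sigma$, and the vertex is its circumcentre $c_\sigma$. Every Delaunay simplex containing $a$ is a face of such a $\sigma$.

Suppose $P$ is finite and the $m$-simplices at an interior site $a$ are $\delta$-protected in the sense of [BDG]. Their definition uses a strict inequality, so $a$ is $\delta'$-protected in our sense for some $\delta'>\delta$.

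A **$\rho$-perturbation on $U\subset\mathbb R^m$** is a family of continuous functions $f_q:U\to\mathbb R$, $q\in P$, such that
$$\big|f_q(y)-|y-q|\big|\le\rho\qquad(y\in U).$$
Its Delaunay complex $\operatorname{Del}_f(P)$ is the nerve of the sets $\{y\in U:f_q(y)=\min_a f_a(y)\}$. This covers point perturbations, where $f_q(y)=|y-\tilde q|$. It also covers the continuous metric perturbations of [BDG], where $f_q(y)=d(y,q)$.

### Statements

**Theorem 1 (stability).** Let $p\in P$ and assume one of the following. In each case $\varepsilon$ bounds the circumradii of the Delaunay $m$-simplices at the sites assumed to be protected.

* **(A)** The site $p$ and its neighbours are $\delta$-protected. Put $K=m$.
* **(A′)** Hypothesis (A) holds, and every minimal non-simplex of $\operatorname{Del}(P)$ has at most $k$ vertices, where $k\ge2$. Put $K=k$.
* **(B)** The site $p$ is $\delta$-protected, and its altitude in each incident $m$-simplex is at least $h>0$. Put $K=m+(2\varepsilon+\delta)/h$.

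Let $f$ be a $\rho$-perturbation on a set $U\supset\overline B(p,\varepsilon+\delta/2)$, with
$$\rho<\frac{\delta}{2K}.$$
Then $\operatorname{Del}_f(P)$ and $\operatorname{Del}(P)$ have the same simplices containing $p$.

Moreover, for each Delaunay $m$-simplex $\sigma\ni p$ there is a point $y\in U$ at which the $f_v$, $v\in\sigma$, are all equal and
$$f_q(y)-f_p(y)\ge\delta-2K\rho\qquad\text{for all }q\notin\sigma .$$

In cases (A) and (A′), $\varepsilon$ only specifies where $f$ must be defined. The stability radius involves no sampling, separation or thickness parameter.

Case (A′) gives the dimension-free radius $\delta/4$ for flag triangulations, where $k=2$. An example is $\operatorname{Del}(A_m^*)$, which is an affine image of the Freudenthal triangulation [CG].

**Corollary 2.** The following hold for both point and metric perturbations.

1. Under the hypotheses of [BDG, Corollary 4.18], $\operatorname{star}(P_J)$ is unchanged whenever
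$$\rho\le \frac{\delta}{2m}.$$
2. Under the hypotheses of [BDG, Theorems 4.14 and 4.17], the star is unchanged whenever
$$\rho\le\frac{\delta}{2m+6/(m\Upsilon\mu)}.$$
This bound is always at least $\Upsilon\mu\delta/7$. It is asymptotic to $m\Upsilon\mu\delta/6$ as $m^2\Upsilon\mu\to0$.

**Theorem 3 (sharpness).** Let $m\ge2$ and $c>1/(2m)$. There exist $\delta\le\varepsilon$ and a finite $\varepsilon/8$-separated $\varepsilon$-sample with all Delaunay $m$-simplices $\delta$-protected, having a deep interior point whose star is changed by each of the following:

* a displacement of the sites by at most $c\delta$;
* a continuous metric on $\mathbb R^m$ that differs from the Euclidean metric by at most $c\delta$.

**Theorem 4 (thickness).** Let $\sigma$ be a Delaunay $m$-simplex whose vertices are $\delta$-protected. Suppose all Delaunay $m$-simplices meeting $\sigma$ have circumradius at most $\varepsilon$. Then $\sigma$ has thickness at least $\nu/(4m)$. In each dimension, the linear dependence on $\nu$ is optimal.

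**Theorem 5 (feasible protection).** Suppose every point of $\mathbb R^m$ is within $\varepsilon$ of $P$ and every site is $\delta$-protected. Then
$$\nu\le 4/m.$$
If moreover $P$ is a lattice of covolume $D$ whose Delaunay simplices have volume at most $\beta^mD/m!$, then $\nu\le200\,\beta^2/m^2$.

Thus the conjectured order $m^{-2}$ holds for lattices with bounded $\beta$, including all lattices with a unimodular Delaunay triangulation. I do not settle the conjecture for general point sets.

## 3. Proof of stability

The proof in [BDG] bounds the displacement of each circumcentre, and this is where thickness enters. We avoid that step by bounding the gaps at an arbitrary point by averages of gaps at Voronoi vertices.

Two ingredients come from earlier work. Averaging power distances over Voronoi vertices was used in [BDGO, BDG15] to pass protection to lower-dimensional faces. The use of Brouwer degree is from [BDG], where it is credited to Cohen-Steiner.

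### Certificates

For $\gamma>0$, a **$\gamma$-certificate** at $y$ consists of distinct Delaunay $m$-simplices $\sigma_1,\dots,\sigma_n$, with $n\le m$, and weights $w_i\ge0$ with sum $1$, such that
$$g_q(y)\ \ge\ \gamma\sum_{i:\,q\notin\sigma_i}w_i\qquad\text{for every }q\in P.\tag{1}$$

**Lemma 6.** Let $y=\sum_i t_iy_i$ be a convex combination of points of a single cell $V_a$. Suppose $g_q(y_i)\ge\gamma>0$ whenever $q\notin\sigma_i$. Then (1) holds for some probability vector $w$.

*Proof.* Put $r=|y-a|$, $r_i=|y_i-a|$, and
$$Z=\sum_i t_i(2r_i+\gamma),\qquad w_i=\frac{t_i(2r_i+\gamma)}{Z}.$$
By convexity of the norm, $Z\ge2r+\gamma$.

Fix $q$ and let $\theta=\sum_{i:\,q\notin\sigma_i}w_i\in[0,1]$. The function $z\mapsto|z-q|^2-|z-a|^2$ is affine. On $V_a$ it equals $g_q(z)\,(2|z-a|+g_q(z))$. Therefore
$$g_q(y)\,(2r+g_q(y))\ \ge\sum_{i:\,q\notin\sigma_i}t_i\gamma(2r_i+\gamma)=\gamma\theta Z\ \ge\ \gamma\theta\,(2r+\gamma\theta).$$
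Since $x\mapsto x(2r+x)$ is strictly increasing on $[0,\infty)$, we get $g_q(y)\ge\gamma\theta$. ∎

**Lemma 7.** If $a$ is $\delta$-protected, then every $y\in V_a$ has a $\delta$-certificate.

*Proof.* Choose $y'\in\partial V_a$ with $y\in[a,y']$. For every site $q$,
$$g_q(y')=|y'-q|-|y'-a|\le|y'-y|+|y-q|-|y'-a|=g_q(y).$$
So a certificate at $y'$ is also a certificate at $y$.

The point $y'$ lies in a facet of $V_a$, which has dimension $m-1$. By Carathéodory's theorem, $y'$ is a convex combination of at most $m$ vertices of $V_a$. Apply Lemma 6. ∎

For $\alpha\ge 0$, write
$$T_\alpha(y)=\{q\in P:g_q(y)\le\alpha\}.$$

**Lemma 8.** Suppose $y$ has a $\gamma$-certificate. Let $j=m$, or let $j$ be an upper bound on the size of the minimal non-simplices of $\operatorname{Del}(P)$. If $j\alpha<\gamma$, then $T=T_\alpha(y)$ is a Delaunay simplex. If in addition $T$ is a maximal simplex, then
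$$g_q(y)\ge\gamma-(j-1)\alpha\qquad(q\notin T).$$

*Proof.* First let $j=m$. If $\sigma_i$ omits an element of $T$, then (1) gives $\gamma w_i\le\alpha$. Some weight, say $w_1$, is at least $1/m$, so $T\subset\sigma_1$.

If $T$ is maximal, then $T=\sigma_1$, and every other $\sigma_i$ omits an element of $T$. For $q\notin T$ we then have
$$g_q(y)\ge\gamma w_1\ge\gamma-(m-1)\alpha.$$

Now let $j$ bound the size of the minimal non-simplices. A non-simplex $\tau$ is contained in no $\sigma_i$. Summing (1) over $\tau$ therefore gives
$$\sum_{q\in\tau}g_q(y)\ge\gamma.\tag{2}$$
Since $j\alpha<\gamma$, the set $T$ contains no minimal non-simplex, so it is a simplex.

If $T$ is maximal and $q\notin T$, then $T\cup\{q\}$ contains a minimal non-simplex. It consists of $q$ and at most $j-1$ elements of $T$, and (2) gives the claim. ∎

### The sites that are almost nearest

**Proposition 9.** Assume (A), (A′) or (B). Let $0\le\alpha<\delta/K$ and $g_p(y)\le\alpha$. Then:

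1. $|y-p|\le\varepsilon+\delta/2$;
2. $T_\alpha(y)$ is a Delaunay simplex;
3. if $T_\alpha(y)$ has $m+1$ elements, then $g_q(y)\ge\delta-(K-1)\alpha$ for every other site $q$.

Part 2 says that the $\alpha$-relaxed Delaunay complex of de Silva [dS] has the same star at $p$ as $\operatorname{Del}(P)$. It improves [BDG, Corollary 4.15].

*Proof.* Since $\operatorname{dist}(\cdot,P)$ is $1$-Lipschitz,
$$g_p(z)\le g_p(y)\le\alpha\qquad\text{for all }z\in[p,y].\tag{3}$$
Also, every Delaunay $m$-simplex containing $p$ is maximal, because $p$ is protected.

**Cases (A) and (A′).** Let $N$ consist of $p$ and its neighbours. Suppose $z\in[p,y]$ lies in $V_a$ for some $a\in N$. By Lemmas 7 and 8, $T_\alpha(z)$ is a Delaunay simplex, and by (3) it contains $p$. Hence every nearest site of $z$ belongs to $N$.

The closed sets $\bigcup_{a\in N}V_a$ and $\bigcup_{b\notin N}V_b$ thus cover the segment $[p,y]$ and have no common point on it. The first contains $p$, so by connectedness it contains $y$.

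Lemmas 7 and 8, applied at $y$, now give parts 2 and 3. For $a\in N$ we have $V_a\subset\overline B(a,\varepsilon)$. Hence $|y-p|\le\varepsilon+\alpha\le\varepsilon+\delta/2$.

**Case (B).** Put $L=(2\varepsilon+\delta)/h$, so that $K=m+L$. We enlarge the cell of $p$. Define
$$\ell_q(z)=|z-p|^2-|z-q|^2,\qquad \Pi=\max_{q\in P}\ell_q,\qquad V(s)=\{\Pi\le s\}.$$
Each $\ell_q$ is affine with gradient $2(q-p)$. Thus $V(s)$ is convex, and $V(0)=V_p$.

For a Delaunay $m$-simplex $\sigma\ni p$, let $h_\sigma\ge h$ be the altitude of $p$. Let $n_\sigma$ be the unit vector with $\langle n_\sigma,v-p\rangle=h_\sigma$ for all $v\in\sigma\setminus\{p\}$. For $0\le s\le\delta h$, put
$$y_\sigma(s)=c_\sigma+\frac{s}{2h_\sigma}\,n_\sigma .$$
At this point, $\ell_v=s$ for every $v\in\sigma\setminus\{p\}$. The point is within $s/(2h)$ of $c_\sigma$, so for such $v$ and any $q\notin\sigma$,
$$|y_\sigma(s)-q|-|y_\sigma(s)-v|\ge\delta-s/h\ge0.$$
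The sites of $\sigma\setminus\{p\}$ are therefore nearest sites of $y_\sigma(s)$, and
$$\Pi(y_\sigma(s))=s,\qquad g_q(y_\sigma(s))\ge\delta-s/h\quad(q\notin\sigma).\tag{4}$$

We claim that
$$V(s)=\operatorname{conv}\{y_\sigma(s):\sigma\ni p\}\subset\overline B(p,\varepsilon+\delta/2).\tag{5}$$
The set $V(s)$ contains these points by (4). Conversely, any vector $u$ lies in the normal cone of $V_p$ at some vertex $c_\sigma$. So $u$ is a nonnegative combination of the vectors $v-p$, $v\in\sigma\setminus\{p\}$. The corresponding constraints $\ell_v\le s$ are all tight at $y_\sigma(s)$, so this point maximizes $\langle u,\cdot\rangle$ over $V(s)$. This proves the equality in (5). The inclusion follows from $s/(2h_\sigma)\le\delta/2$.

For $z\in[p,y]\cap V(\delta h)$, (3) and (5) give
$$\Pi(z)=|z-p|^2-\operatorname{dist}(z,P)^2\le2|z-p|\,g_p(z)\le hL\alpha<\delta h.$$
Since $\Pi$ is continuous and $\Pi(p)=0$, the whole segment $[p,y]$ lies in $V(\delta h)$. This proves part 1. It also shows that $s:=\Pi(y)\le hL\alpha$.

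Put $\gamma=\delta-L\alpha$, so that $\gamma>m\alpha$. We show that $y$ has a $\gamma$-certificate. If $s=0$, this follows from Lemma 7.

If $s>0$, let $a\ne p$ be a nearest site of $y$. Then $\{\ell_a=s\}$ is a supporting hyperplane of $V(s)$ at $y$. By (5) and Carathéodory's theorem, $y$ is a convex combination of at most $m$ points $y_\sigma(s)$ in this hyperplane. At these points $\ell_a=\Pi$, so they lie in $V_a$. Lemma 6 and (4) give the certificate.

Lemma 8 with $j=m$ now gives parts 2 and 3, since $\gamma-(m-1)\alpha=\delta-(K-1)\alpha$. ∎

### Proof of Theorem 1

**No simplex appears.** Let $\tau\in\operatorname{Del}_f(P)$ contain $p$. Choose $y\in U$ at which every $v\in\tau$ minimizes $f_v(y)$. If $a$ is a Euclidean nearest site of $y$, then for $v\in\tau$,
$$|y-v|\le f_v(y)+\rho\le f_a(y)+\rho\le|y-a|+2\rho .$$
So $\tau\subset T_{2\rho}(y)$, and $\tau\in\operatorname{Del}(P)$ by Proposition 9.

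**No simplex disappears.** It suffices to treat a Delaunay $m$-simplex $\sigma=\{v_0,\dots,v_m\}$ containing $p$. Choose $\alpha$ with $2\rho<\alpha<\delta/K$, and set
$$W=\{y:g_v(y)<\alpha\text{ for all }v\in\sigma\}.$$
This open set contains $c_\sigma$. By Proposition 9, $\overline W$ is compact and contained in $U$, and $T_\alpha(y)=\sigma$ for all $y\in\overline W$. In particular, all nearest sites of a point of $\overline W$ belong to $\sigma$.

For $t\in[0,1]$ define
$$f_v^t(y)=(1-t)|y-v|+tf_v(y),\qquad \Phi_t=(f^t_{v_i}-f^t_{v_0})_{i=1}^m:\overline W\to\mathbb R^m.$$
Suppose $\Phi_t(y)=0$. The distances $|y-v|$, $v\in\sigma$, then differ by at most $2\rho$, and one of them equals $\operatorname{dist}(y,P)$. Hence
$$g_v(y)\le2\rho<\alpha\qquad(v\in\sigma).\tag{6}$$
So no $\Phi_t$ vanishes on $\partial W$.

The only zero of $\Phi_0$ is $c_\sigma$. The Jacobian there has rows $(v_0-v_i)/R$, where $R$ is the circumradius, so it is nonsingular. By homotopy invariance of the Brouwer degree,
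$$\deg(\Phi_1,W,0)=\deg(\Phi_0,W,0)=\pm1.$$
Thus $\Phi_1$ has a zero $y\in W$.

By (6), $T_{2\rho}(y)=\sigma$. Apply part 3 of Proposition 9 with $2\rho$ in place of $\alpha$. For a nearest site $v\in\sigma$ of $y$ and any $q\notin\sigma$, we obtain
$$f_q(y)-f_p(y)=f_q(y)-f_v(y)\ge g_q(y)-2\rho\ge\delta-2K\rho>0 .$$
So $\sigma\in\operatorname{Del}_f(P)$, with the stated protection. ∎

### Proof of Corollary 2

The bound $\delta/(2K)$ is strictly increasing in $\delta$. Since the protection in [BDG] is strict, we may allow equality in the bound on $\rho$.

For part 1 we use [BDG, Lemma 3.9]: in an $\varepsilon$-sample, a Delaunay simplex with a vertex at distance at least $2\varepsilon$ from $\partial\operatorname{conv}P$ has circumradius less than $\varepsilon$. The neighbours of $p\in P_J$ are therefore within $2\varepsilon$ of $p$. So they are interior points, and the same lemma applies to them. Their incident $m$-simplices lie in $\operatorname{star}(\operatorname{star}(P_J))$, so (A) holds.

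For part 2, hypothesis (B) holds with $h=m\Upsilon\mu\varepsilon$. Since $\delta\le\varepsilon$, we have $K\le m+3/(m\Upsilon\mu)$. Also $h\le2\varepsilon$, so $m\Upsilon\mu\le2$, and hence
$$2m+\frac6{m\Upsilon\mu}\le\frac7{\Upsilon\mu}.$$

In both parts, the domain of the metric in [BDG] contains $B(p,2\varepsilon)$, which is large enough for Theorem 1. ∎

## 4. Sharpness

### Proof of Theorem 3

**The sample.** Fix a unit vector $e$. Let $u_1,\dots,u_m$ be unit vectors forming a regular $(m-1)$-simplex with barycentre $e/2$. Call the $m+2$ points $u_1,\dots,u_m,\pm e$ the *core*. Its unique affine dependence has no zero coefficient, so any $m+1$ core points are affinely independent.

Add a maximal $1$-separated subset of $\{2\le|x|\le100\}$. Move the added points one at a time, each by less than $0.1$, so as to avoid finitely many hyperplanes and spheres. This gives a set $P_0$ in which any $m+1$ sites are affinely independent and the core is the only cospherical set of $m+2$ sites.

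For small $|r|$, let $P_r$ be obtained by moving the core to
$$q_i=(1+r)u_i,\qquad p_\pm=\pm(1-r)e .$$
Then $P_r$ is a $\tfrac12$-separated $\varepsilon$-sample with $\varepsilon=4$, and $p_+$ is a deep interior point.

We have $\frac1m\sum_i q_i=\lambda p_++(1-\lambda)p_-$ for some $\lambda\in(0,1)$. Expanding squares gives, for every $y$,
$$\frac1m\sum_{i=1}^m|y-q_i|^2-\lambda|y-p_+|^2-(1-\lambda)|y-p_-|^2=4r.\tag{7}$$

**Its protection.** Let $r\downarrow0$. Consider a set $\sigma$ of $m+1$ sites and a site $q\notin\sigma$. If $\sigma\cup\{q\}$ is not the core, then by continuity the distance from $q$ to the circumsphere of $\sigma$ stays bounded away from $0$.

If $\sigma\cup\{q\}$ is the core, evaluate (7) at $c_\sigma$, and let $R$ be the circumradius.

* If $q=p_\pm$, then $q$ is strictly inside the circumsphere, so $\sigma$ is not Delaunay.
* If $q=q_j$, then $|c_\sigma-q|^2-R^2=4mr$. Since $R\to1$, the distance from $q$ to the sphere is $(2m+o(1))r$.

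Hence all Delaunay $m$-simplices of $P_r$ are $\delta$-protected for some $\delta=(2m+o(1))r$. Fix $r>0$ small enough that $r<c\delta$ and $\delta\le\varepsilon$.

**Moving the points.** The pair $\{p_+,p_-\}$ is a Delaunay edge of $P_r$, since these are the nearest sites of the origin. Take $\rho\in(r,c\delta)$ close to $r$. The set $P_{r-\rho}$ is obtained from $P_r$ by displacements of at most $\rho$.

For $P_{r-\rho}$ the right side of (7) is negative. The left side would be nonnegative at any point having both $p_+$ and $p_-$ as nearest sites. So the edge has disappeared.

**Changing the metric.** Choose a continuous $\psi:\mathbb R^m\to[0,1]$ with $\psi(p_\pm)=1$ and $\psi(0)=\psi(q_i)=0$. Put
$$d_1(x,y)=|x-y|+r\,|\psi(x)-\psi(y)|.$$
Let $d(x,y)$ be the infimum of the costs of finite chains from $x$ to $y$. A step costs its $d_1$-length, except that a *special* step between $0$ and some $q_i$ costs $1$ instead of $1+r$.

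We may restrict to chains with no repeated point. If such a chain has two special steps, they form a subchain $q_i,0,q_j$ of cost $2$. The direct step is cheaper, since it costs $|q_i-q_j|\le(1+r)\sqrt3<2$. So at most one special step is needed, and
$$|x-y|-r\le d(x,y)\le d_1(x,y)\le|x-y|+r .$$
Also $\min(d_1,1)\le d\le d_1$. Hence $d$ is a continuous metric, and
$$d(0,q_i)=d(0,p_\pm)=1.$$
All other sites are farther from $0$. The entire core is therefore an $(m+1)$-simplex of the Delaunay complex for $d$, and the star of $p_+$ has changed. ∎

### The extra term in case (B) is necessary

In the plane, take
$$p=(0,1),\quad a_\pm=(\pm\sqrt{2h-h^2},\,1-h),\quad z=(0,1+\sqrt h),\quad q=(0,-1-\delta),$$
with $0<\delta\ll h\ll1$.

The triangle $pa_+a_-$ is inscribed in the unit circle and has altitude $h$ at $p$. After rescaling by $h^{-1/2}$ about $p$, the triangles $pa_\pm z$ converge to two fixed right triangles as $h\to0$. Their altitudes, circumradii and protection are thus of order $\sqrt h$. These three triangles form the star of $p$, and (B) holds with $\varepsilon=1$.

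Now move $p$ down by $\delta h$. By the intersecting chords theorem, the new circumcircle of $pa_+a_-$ meets the vertical axis at depth
$$\frac{2-h}{1-\delta}>2-h+\delta$$
below the chord $a_+a_-$. It therefore encloses $q$, and the star changes.

So, if the neighbours of $p$ are not protected, the stability radius can be as small as $\delta h/\varepsilon$. In this example that matches case (B) up to a constant factor.

## 5. Thickness: proof of Theorem 4

Let $\sigma$ have circumcentre $c$, circumradius $R$ and diameter $\Delta$. Let $v\in\sigma$ have altitude $h_v$ and opposite facet $F$.

The cells of protected sites are simple polytopes. The Voronoi face of $F$ is therefore an edge $[c,c']$, where $c'$ is the circumcentre of a Delaunay $m$-simplex $\sigma'\supset F$ with $v\notin\sigma'$. Let $R'$ be its circumradius and put $s_v=|c-c'|$.

The function
$$x\mapsto\big(|x-c'|^2-R'^2\big)-\big(|x-c|^2-R^2\big)$$
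is affine with gradient $2(c-c')$. It vanishes on $F$ and is positive at $v$. Hence $c'-c$ points along the outer normal of $\sigma$ at $F$, and
$$2s_vh_v=\big(|v-c'|-R'\big)\big(|v-c'|+R'\big).$$
The first factor is at least $\delta$. The second is at least $\Delta$, by the triangle inequality through $c'$, and it is also at least $\delta$. Thus
$$2s_vh_v\ge\delta\max(\Delta,\delta).\tag{8}$$
Since $s_v\le R+R'\le2\varepsilon$, we get $h_v\ge\delta\Delta/(4\varepsilon)$. This is the claimed bound.

**Optimality.** Take a finite $\varepsilon$-sample with no $m+1$ affinely dependent sites and no $m+2$ cospherical sites. Let $p$ be a site far from the boundary. Choose a unit vector $u$ with $\langle u,c-p\rangle\ne0$ for every vertex $c$ of $V_p$, and add the site $p_t=p+tu$.

We claim that the resulting set has protection at least $\kappa t$, for some $\kappa>0$ and all small $t>0$. Otherwise, along a sequence $t\to0$, there are Delaunay $m$-simplices with circumcentres $y_t$ at which a further site has gap $o(t)$. By the general position of the original sample, these $m+2$ sites must include both $p$ and $p_t$.

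The points $y_t$ are bounded, because $p$ is interior and its gap tends to $0$. A subsequence converges to a point with $m+1$ nearest original sites, including $p$. This point is a vertex $c$ of the original cell $V_p$. But then
$$|y_t-p|-|y_t-p_t|=t\,\frac{\langle u,c-p\rangle}{|c-p|}+o(t),$$
which is not $o(t)$. This contradiction proves the claim.

A Delaunay $m$-simplex containing the edge $pp_t$ has an altitude at most $t$. Its diameter is bounded below, since $m\ge2$. Its thickness is therefore $O(t)=O(\nu)$, where $\nu=\kappa t/\varepsilon$. ∎

## 6. Feasible protection: proof of Theorem 5

Here $\operatorname{Del}(P)$ is a locally finite triangulation of $\mathbb R^m$. With the notation of Section 5, put
$$E(\sigma)=\sum_{v\in\sigma}\frac{s_v}{h_v}.$$
Let $X_n$ be the set of $m$-simplices whose convex hulls meet $B(0,n)$. We first show that $E$ has volume average $2$:
$$\lim_{n\to\infty}\frac{\sum_{\sigma\in X_n}\operatorname{vol}(\sigma)E(\sigma)}{\sum_{\sigma\in X_n}\operatorname{vol}(\sigma)}=2.\tag{9}$$

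For a facet $F$ of $\sigma$, let $|F|$ be its $(m-1)$-volume. Let $b(\sigma,F)$ be the signed distance from $c_\sigma$ to $\operatorname{aff}F$, taken positive when $c_\sigma$ is on the same side as $\sigma$. If $F$ is opposite $v$ and is shared with $\sigma'$, then
$$s_v=b(\sigma,F)+b(\sigma',F),\qquad |F|=\frac{m\operatorname{vol}(\sigma)}{h_v}.$$
Consequently
$$\operatorname{vol}(\sigma)E(\sigma)=\frac1m\sum_F|F|\,\big(b(\sigma,F)+b(\sigma',F)\big).$$
The signed cone decomposition of $\sigma$ from $c_\sigma$ gives
$$\operatorname{vol}(\sigma)=\frac1m\sum_F|F|\,b(\sigma,F).$$

Now sum over $X_n$. The numerator in (9) differs from twice the denominator by at most $\frac{2\varepsilon}m\sum|F|$, where the sum is over the boundary facets of $X_n$.

By (8), every altitude is at least $\delta^2/(4\varepsilon)$. So $|F|\le4m\varepsilon\operatorname{vol}(\sigma)/\delta^2$ for each facet $F$ of $\sigma$. The simplices with a boundary facet lie within $2\varepsilon$ of the sphere of radius $n$. The error is therefore $O(n^{m-1})$, which proves (9).

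**General point sets.** Since $h_v\le\Delta$, inequality (8) gives $s_v\ge\delta/2$. The sum $\sum_v1/h_v$ is the reciprocal of the inradius. The inradius of an $m$-simplex is at most $1/m$ times its circumradius [KT]. Hence
$$E(\sigma)\ge\frac{m\delta}{2\varepsilon}$$
for every $\sigma$, and (9) gives $\nu\le4/m$.

**Lattices.** Let $r$ be the radius of a ball of volume $D$. Since the $\varepsilon$-balls about the sites cover space, $r\le\varepsilon$. The unit ball has volume at most $(2\pi \mathrm e/m)^{m/2}$, so $D^{2/m}\le2\pi \mathrm e\,r^2/m$.

The gradients of the barycentric coordinates of $\sigma$ have lengths $1/h_v$. Any $m$ of them have determinant $\pm1/(m!\operatorname{vol}\sigma)$. By Hadamard's inequality and the arithmetic–geometric mean inequality,
$$\sum_vh_v^{-2}\ge m\,(m!\operatorname{vol}\sigma)^{-2/m}\ge\frac{m^2}{2\pi \mathrm e\,\beta^2r^2}.$$
If $\sigma$ has diameter $\Delta\ge r/2$, then (8) gives
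$$E(\sigma)\ge\frac{\delta\Delta}2\sum_vh_v^{-2}\ge\frac{\delta m^2}{8\pi \mathrm e\,\beta^2r}.$$

The remaining simplices lie in the balls of radius $r/2$ about the lattice points. They occupy a fraction at most $2^{-m}\le1/4$ of space. By (9),
$$2\ge\frac34\cdot\frac{\delta m^2}{8\pi \mathrm e\,\beta^2\varepsilon}.$$
Since $64\pi \mathrm e/3<200$, this gives $\nu\le200\,\beta^2/m^2$. ∎

## References

[AHR] M. Abellanas, F. Hurtado, P. A. Ramos, *Structural tolerance and Delaunay triangulation*, Inform. Process. Lett. 71 (1999).

[AL] D. Attali, A. Lieutier, *Flat Delaunay complexes for homeomorphic manifold reconstruction*, arXiv:2203.05943.

[BCY] J.-D. Boissonnat, F. Chazal, M. Yvinec, *Geometric and Topological Inference*, Cambridge University Press, 2018.

[BDG] J.-D. Boissonnat, R. Dyer, A. Ghosh, *The stability of Delaunay triangulations*, Internat. J. Comput. Geom. Appl. 23 (2013); arXiv:1304.2947.

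[BDG15] J.-D. Boissonnat, R. Dyer, A. Ghosh, *A probabilistic approach to reducing the algebraic complexity of computing Delaunay triangulations*, arXiv:1505.05454.

[BDGO] J.-D. Boissonnat, R. Dyer, A. Ghosh, S. Y. Oudot, *Only distances are required to reconstruct submanifolds*, arXiv:1410.7012.

[BRW] J.-D. Boissonnat, M. Rouxel-Labbé, M. Wintraecken, *Anisotropic triangulations via discrete Riemannian Voronoi diagrams*, arXiv:1703.06487.

[CG] A. Choudhary, A. Ghosh, *Delaunay simplices in diagonally distorted lattices*, arXiv:1804.07024.

[CKW] A. Choudhary, S. Kachanovich, M. Wintraecken, *Coxeter triangulations have good quality*, Math. Comput. Sci. 14 (2020), 141–176.

[dS] V. de Silva, *A weak characterisation of the Delaunay triangulation*, Geom. Dedicata 135 (2008), 39–64.

[KT] M. S. Klamkin, G. A. Tsintsifas, *The circumradius-inradius inequality for a simplex*, Math. Mag. 52 (1979).

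[WW] D. M. Williams, M. Wintraecken, *Error estimates for the interpolation and approximation of gradients and vector fields on protected Delaunay meshes in $\mathbb R^d$*, arXiv:2505.18987.
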